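\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2cm,bottom=2cm,left=3.3cm,right=3.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[The fourth moment of truncated Eisenstein series]{A short proof of the fourth moment asymptotic for truncated Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Djankovi\'c and Khan that the fourth moment of the truncated Eisenstein series has the Gaussian main term predicted by Hejhal and Rackner. Like the original proof, ours builds on their earlier work on the regularized fourth moment. The further mean value of $L$-functions that they needed in order to handle the truncation is replaced by an integration by parts.
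\end{abstract}

\maketitle

\section{Introduction}

The Random Wave Conjecture (RWC), which goes back to Berry \cite{Be}, predicts that Laplace eigenfunctions of large eigenvalue on the modular surface $X=SL_2(\mathbb Z)\backslash\mathbb H$ have Gaussian moments. Hejhal and Rackner \cite[Section 7.3]{HR} extended the prediction to the Eisenstein series $E(z,\frac12+iT)$, whose second moment was then evaluated by Luo and Sarnak \cite{LS}. For the fourth moment of cusp forms, the expected asymptotic was obtained by Buttcane and Khan \cite{BK} under the Generalized Lindel\"of Hypothesis, and by Humphries and Khan \cite{HK} for dihedral newforms. A recent preprint of Zhu \cite{Zh} treats Hecke--Maass cusp forms on $X$ unconditionally.

The fourth moment of $E(z,\frac12+iT)$ over $X$ diverges, and there are two standard remedies. One is Zagier's regularized integral \cite{Z}, which Djankovi\'c and Khan evaluated in \cite{DK1,DK2}. The other is to pass to the truncated series $E_A(z,\frac12+iT)$, in which the constant term is removed above height $A$. Spinu \cite{S} and Humphries \cite{H} showed that the truncated fourth moment is $O(\log^2T)$. Its asymptotic evaluation remained open after \cite{DK2}, and was achieved in \cite{DK3}.

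\begin{thm}[Djankovi\'c--Khan]\label{thm:main}
For every fixed $A>1$,
\[
\|E_A(\cdot,\tfrac12+iT)\|_4^4\sim\frac{36}{\pi}\log^2T\qquad(T\to\infty).
\]
\end{thm}

The proof in \cite{DK3} takes the main result of \cite{DK2} as given, and must then evaluate a second mean value of $L$-functions, created by the truncation. This is done with an average over $A$, approximate functional equations, the spectral large sieve, Kuznetsov's formula and Bourgain's sub-Weyl bound for $\zeta$, together with several estimates from \cite{S,H}.

Our purpose is to give a simpler proof. We too quote the main result of \cite{DK2} (Proposition \ref{prop:reg} below), and we do not reprove it. From that point on we use none of the tools just listed, and no result of \cite{DK3}. We need only the Fourier expansion, the eigenvalue equation and classical facts about $\zeta$ and the $K$-Bessel function.

\section{Discussion of the proof}

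After multiplication by a number of modulus one, the Eisenstein series is a sum $c(y)+f(z)$ of two real functions, where $c$ is the constant term. Let $\cC_A$ be the part of the fundamental domain above height $A$. Expanding $(c+f)^4$ shows that the regularized moment exceeds the truncated one by $6I_2+4I_3+O(1)$, where
\begin{equation}\label{eq:I}
I_2=\int_{\cC_A}c^2f^2\,d\mu,\qquad I_3=\int_{\cC_A}cf^3\,d\mu .
\end{equation}
This expansion and the asymptotic for $I_2$ are due to Djankovi\'c and Khan \cite[Section 5]{DK1}, who used them to predict the regularized moment from the RWC. The obstacle to arguing in the other direction is $I_3$. Cauchy--Schwarz and the Spinu--Humphries bound give only $I_3\ll\log^2T$, which is the size of the main term. We prove that $I_3\ll T^{-1/2+\epsilon}$.

Here is the reason to expect such a saving. Locally, each Fourier mode is a combination of plane waves whose wave vectors all have the same length. Four such vectors sum to zero only if they form two opposite pairs. The wave vectors of $c$ are vertical and those of $f$ are not, so every term of $cf^3$ oscillates. Oscillation of this kind underlies Ki's work \cite{Ki} on $L^4$-norms of cusp forms; see also Wang and Zhang \cite{WZ} for cubic moments.

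We capture the oscillation without any asymptotic expansion of Bessel functions. Let $g$ be the antiderivative of $f$ in $x$ with mean zero, which is smaller than $f$ by a factor of roughly $T^{1/2}$. Lemma \ref{lem:identity} is an exact formula for the integral behind $I_3$, in which every term contains either the factor $g^2$ or a factor of size $1/T$. All of these terms can be estimated trivially. The device is in the spirit of normal form transformations for dispersive equations such as KdV, where a non-resonant term is written as a total derivative plus a smaller remainder.

\section{Notation and preliminaries}

Throughout, $T\ge2$, $s=\frac12+iT$, $z=x+iy$, $d\mu=y^{-2}dx\,dy$ and $e(x)=e^{2\pi ix}$. Implied constants may depend on $A$ and on $\epsilon$, an arbitrarily small positive number that may change from line to line. The standard fundamental domain is the union of its part $\cF_A$ with $y\le A$ and the half-strip $\cC_A=\{|x|\le\frac12,\ y>A\}$.

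\subsection{The Eisenstein series}
Put $\xi(w)=\pi^{-w/2}\Gamma(\frac w2)\zeta(w)$ and $\tau(n,T)=\sum_{ab=n}(a/b)^{iT}\in\mathbb R$. Then
\[
E(z,s)=y^s+\frac{\xi(1-2iT)}{\xi(1+2iT)}y^{1-s}+\frac{2\sqrt y}{\xi(1+2iT)}\sum_{n\ne0}\tau(|n|,T)K_{iT}(2\pi|n|y)e(nx).
\]
We set
\[
\omega=\frac{\xi(1+2iT)}{|\xi(1+2iT)|},\qquad \rho(n)=\frac{2\tau(|n|,T)}{|\zeta(1+2iT)|},\qquad k(u)=\sqrt{\cosh\pi T}\,K_{iT}(u).
\]
Since $|\xi(1+2iT)|^2=|\zeta(1+2iT)|^2/\cosh\pi T$, we have $\omega E(z,s)=c(y)+f(z)$ with the real functions
\begin{equation}\label{eq:cf}
c(y)=2\Re(\omega y^s),\qquad f(z)=\sqrt y\sum_{n\ne0}\rho(n)k(2\pi|n|y)e(nx).
\end{equation}
By definition, $\omega E_A(z,s)$ equals $c+f$ on $\cF_A$ and $f$ on $\cC_A$. Thus
\begin{equation}\label{eq:trunc}
\|E_A(\cdot,s)\|_4^4=\int_{\cF_A}(c+f)^4\,d\mu+\int_{\cC_A}f^4\,d\mu .
\end{equation}

\subsection{The Riemann zeta function}
For real $t$ we use Weyl's bound $\zeta(\frac12+it)\ll(1+|t|)^{1/6+\epsilon}$ and the bound $1/\zeta(1+it)\ll\log(2+|t|)$. The latter gives
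\begin{equation}\label{eq:rho}
\rho(n)\ll(|n|T)^\epsilon .
\end{equation}
We also use the Vinogradov--Korobov estimates (see \cite[Theorem 8.29]{IK} and \cite[Lemma 4.3]{DK1})
\begin{equation}\label{eq:VK}
\frac{\zeta'}{\zeta}(1\pm2iT)\ll(\log T)^{2/3+\epsilon},\qquad \frac{\zeta''}{\zeta}(1\pm2iT)\ll(\log T)^{4/3+\epsilon}.
\end{equation}

\subsection{The Bessel function}
For $\Re w>0$, we have by \cite[6.576.4]{GR} that
\[
\int_0^\infty K_{iT}(u)^2u^{w-1}du=\frac{2^{w-3}}{\Gamma(w)}\,\Gamma(\tfrac w2)^2\,\Gamma(\tfrac w2+iT)\,\Gamma(\tfrac w2-iT).
\]
Recall that $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ and $|\Gamma(1+it)|^2=\pi t/\sinh\pi t$. The choices $w=1$, $1+2iT$ and $2$ therefore give
\begin{equation}\label{eq:mellin}
\int_0^\infty k(u)^2du=\frac{\pi^2}{4},\qquad \int_0^\infty k(u)^2u^{2iT}du\ll T^{-1/2},\qquad \int_0^\infty k(u)^2u\,du\ll T.
\end{equation}
The following crude bounds will be enough. Their proof uses Sonine's classical monotonicity argument and the Sobolev--Gallagher inequality.

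\begin{lem}\label{lem:bessel}
We have
\begin{enumerate}
\item[(a)] $k(u),\,k'(u)\ll e^{-u/5}$ for $u\ge2T$;
\item[(b)] $k(u)\ll T^{-1/2}$ for $0<u\le T/2$, and $uk'(u)\ll T^{1/2}$ for all $u>0$;
\item[(c)] $\sum_{n\ge1}k(2\pi ny)^2\ll1$ for $y\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The formula $K_{iT}(u)=\int_0^\infty e^{-u\cosh t}\cos(Tt)\,dt$ shows that $k(u)$ and $k'(u)$ are $O(e^{\pi T/2-u})$ for $u\ge1$. This suffices because $1-\frac\pi4>\frac15$.

(b) By Bessel's equation $u(uk')'=(u^2-T^2)k$, the function $(uk')^2+(T^2-u^2)k^2$ has derivative $-2uk^2$. It vanishes at infinity, so by \eqref{eq:mellin},
\begin{equation}\label{eq:energy}
(uk'(u))^2+(T^2-u^2)k(u)^2=2\int_u^\infty k(t)^2t\,dt\ll T.
\end{equation}
This proves the bound for $k$, and the bound for $uk'$ when $u\le T$. On $[T,\infty)$, the maximum of $|uk'|$ is attained either at $u=T$ or at a zero of $(uk')'$. In both cases $(T^2-u^2)k(u)=0$ at that point, and \eqref{eq:energy} shows that the maximum is $O(T^{1/2})$.

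(c) The terms with $2\pi ny\le T/2$ contribute $O(1)$ by (b). To the others we apply $k(u)^2\le2\int_u^{u+1}(k^2+k'^2)$ with $u=2\pi ny$. These intervals are disjoint, so by \eqref{eq:mellin} and (b) the total is $\ll1+\int_{T/2}^\infty Tu^{-2}du\ll1$.
\end{proof}

\section{Decomposition of the fourth moment}

Up to a function that decays rapidly in the cusp, $|E(z,s)|^4$ equals
\[
c(y)^4=\sum_{|j|\le2}b_jy^{2+2ijT},\qquad b_j=\binom{4}{j+2}\omega^{2j}.
\]
Its regularized integral (see \cite{Z} or \cite[Section 3]{DK1}) is the following quantity, which does not depend on $A$:
\begin{equation}\label{eq:reg}
\int_X^{\mathrm{reg}}|E(z,s)|^4d\mu=\int_{\cF_A}(c+f)^4d\mu+\int_{\cC_A}\big((c+f)^4-c^4\big)d\mu-\sum_{|j|\le2}\frac{b_jA^{1+2ijT}}{1+2ijT}.
\end{equation}

\begin{prop}[{\cite[Theorem 1.1]{DK2}}]\label{prop:reg}
The regularized fourth moment satisfies
\[
\int_X^{\mathrm{reg}}|E(z,\tfrac12+iT)|^4d\mu\sim\frac{72}{\pi}\log^2T\qquad(T\to\infty).
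\]
\end{prop}

In \cite{DK3} this result is quoted in its spectral form \cite[Theorem 1.2]{DK2}. The two forms are equivalent by \cite[Theorem 1.1]{DK1}.

\begin{lem}\label{lem:decomp}
With $I_2$ and $I_3$ as in \eqref{eq:I},
\[
\|E_A(\cdot,s)\|_4^4=\int_X^{\mathrm{reg}}|E(z,s)|^4d\mu-6I_2-4I_3+O(1).
\]
\end{lem}

\begin{proof}
In \eqref{eq:reg} the sum over $j$ is $O(1)$, and $(c+f)^4-c^4=f^4+4cf^3+6c^2f^2+4c^3f$. The term $c^3f$ integrates to zero over $\cC_A$, since $f$ has mean zero in $x$. Now compare with \eqref{eq:trunc}.
\end{proof}

\section{The quadratic contribution}

The main term below was found in \cite[(5.4)]{DK1}. We include a proof for completeness.

\begin{prop}\label{prop:I2}
We have $I_2=\dfrac6\pi\log^2T+O\big((\log T)^{5/3+\epsilon}\big)$.
\end{prop}

\begin{proof}
Since $c(y)^2=2y\,(1+\Re(\omega^2y^{2iT}))$, Parseval's identity in $x$ and the substitution $u=2\pi ny$ give
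\[
I_2=\frac2\pi\sum_{n\ge1}\frac{\rho(n)^2}{n}W(n),\qquad W(n)=\int_{2\pi nA}^\infty\Big(1+\Re\frac{\omega^2u^{2iT}}{(2\pi n)^{2iT}}\Big)k(u)^2du .
\]
By Lemma \ref{lem:bessel}(b) and \eqref{eq:mellin}, we have $\int_0^Uk(u)^2du\ll U/T$ for every $U>0$. Hence \eqref{eq:mellin} yields $W(n)=\frac{\pi^2}4+O(T^{-1/2}+n/T)$. For $n>T$, Lemma \ref{lem:bessel}(a) yields $W(n)\ll e^{-n}$. So for all $n\ge1$,
\[
W(n)=\Big(\frac{\pi^2}{4}+O\Big(T^{-1/2}+\frac nT\Big)\Big)e^{-n/T}.
\]
Put $S(N)=\sum_{n\ge1}\rho(n)^2n^{-1}e^{-n/N}$. Using $te^{-t}\le2(e^{-t/2}-e^{-t})$ with $t=n/T$, we obtain
\begin{equation}\label{eq:I2S}
I_2=\frac\pi2S(T)+O\big(T^{-1/2}S(T)+S(2T)-S(T)\big).
\end{equation}

Let $N\in\{T,2T\}$. By Mellin inversion and Ramanujan's formula for the Dirichlet series of $\tau(n,T)^2$,
\[
S(N)=\frac1{2\pi i}\int_{(1)}\frac{4\zeta(1+w)^2}{\zeta(2+2w)}Z(w)\Gamma(w)N^wdw,\qquad Z(w)=\prod_\pm\frac{\zeta(1+w\pm2iT)}{\zeta(1\pm2iT)}.
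\]
Move the contour to $\Re w=-\frac12$. By Weyl's bound the new integral is $O(T^{-1/6+\epsilon})$. The residues at $w=\pm2iT$ are exponentially small because of $\Gamma(w)$. At the triple pole $w=0$ we have $Z(0)=1$, and $Z^{(j)}(0)\ll(\log T)^{2j/3+\epsilon}$ for $j=1,2$ by \eqref{eq:VK}. Therefore
\[
S(N)=\frac{2}{\zeta(2)}\log^2T+O\big((\log T)^{5/3+\epsilon}\big).
\]
Inserting this into \eqref{eq:I2S} completes the proof.
\end{proof}

\section{The cubic contribution}

\begin{prop}\label{prop:I3}
We have $I_3\ll T^{-1/2+\epsilon}$.
\end{prop}

\subsection{An exact identity}
Define
\[
g(z)=\sqrt y\sum_{n\ne0}\frac{\rho(n)}{2\pi in}k(2\pi|n|y)e(nx),
\]
so that $g_x=f$, where subscripts denote partial derivatives. The function $g$ is smooth and has period $1$ in $x$. It decays exponentially as $y\to\infty$, as do its derivatives. Each Fourier mode satisfies the eigenvalue equation separately, so with $V=s(s-1)y^{-2}$ we have
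\begin{equation}\label{eq:pde}
f_{yy}=Vf-f_{xx},\qquad g_{yy}=Vg-f_x .
\end{equation}
Consider the three horocycle integrals
\[
M(y)=\int_0^1f^3dx,\qquad P(y)=\int_0^1g^2f_y\,dx,\qquad Q(y)=\int_0^1fg_y^2\,dx=-2\int_0^1gg_yf_y\,dx .
\]
The two expressions for $Q$ agree because $(gg_y^2)_x=fg_y^2+2gg_yf_y$. By \eqref{eq:cf},
\begin{equation}\label{eq:I3M}
I_3=2\Re\Big(\omega\int_A^\infty y^{s-2}M(y)\,dy\Big).
\end{equation}

\begin{lem}\label{lem:identity}
We have
\[
\frac43\int_A^\infty y^{s-2}M(y)\,dy=A^{s-2}P(A)+\frac{A^{s-1}}{s-1}\Big(Q(A)-\frac{M(A)}3\Big)-2\int_A^\infty y^{s-3}P(y)\,dy .
\]
\end{lem}

\begin{proof}
Write $\int$ for $\int_0^1dx$. Differentiating in $y$ and using \eqref{eq:pde}, we get
\begin{align*}
P'&=2\int gg_yf_y+V\int g^2f-\int g^2f_{xx},\\
Q'&=\int f_yg_y^2+2V\int fgg_y-2\int ff_xg_y .
\end{align*}
The functions $g^2f=\frac13(g^3)_x$ and $f_yg_y^2=\frac13(g_y^3)_x$ integrate to zero. Integration by parts in $x$ gives
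\[
\int g^2f_{xx}=-\int g\,(f^2)_x=M,\qquad 2\int fgg_y=\int(g^2)_x\,g_y=-P,
\]
and $-2\int ff_xg_y=\int f^2f_y=\frac13M'$. Hence
\[
P'=-Q-M,\qquad \big(Q-\tfrac13M\big)'=-s(s-1)y^{-2}P .
\]
It follows that
\begin{align*}
\frac{d}{dy}\Big[y^{s-2}P+\frac{y^{s-1}}{s-1}\big(Q-\tfrac13M\big)\Big]
&=(s-2)y^{s-3}P-y^{s-2}(Q+M)\\
&\qquad+y^{s-2}\big(Q-\tfrac13M\big)-sy^{s-3}P\\
&=-2y^{s-3}P-\tfrac43y^{s-2}M .
\end{align*}
Integrating from $A$ to $\infty$ proves the lemma.
\end{proof}

The essential point is that the two large terms $\pm sy^{s-3}P$ have cancelled.

\subsection{Proof of Proposition \ref{prop:I3}}
For a function $\phi(z)$ of period $1$ in $x$, let $|\phi|_p$ denote the $\ell^p$-norm of its sequence of Fourier coefficients at height $y$. The integral $\int_0^1\phi_1\phi_2\phi_3\,dx$ is a sum of products of Fourier coefficients over $n_1+n_2+n_3=0$. It is therefore bounded both by $|\phi_1|_1|\phi_2|_1|\phi_3|_\infty$ and by $|\phi_1|_1|\phi_2|_2|\phi_3|_2$. In particular,
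\begin{equation}\label{eq:young}
|P|\le|g|_1^2\,|f_y|_\infty,\qquad |Q|\le2\,|g|_1|g_y|_1|f_y|_\infty,\qquad |M|\le|f|_1|f|_2^2 .
\end{equation}

For $y\ge T$, Lemma \ref{lem:bessel}(a) and \eqref{eq:rho} give $P(y)\ll e^{-y}$. Now let $1\le y\le T$. For the same reason, the frequencies $|n|>T$ contribute $O(e^{-T})$ to each norm in \eqref{eq:young}. For the other frequencies we have $\rho(n)\ll T^\epsilon$. So Lemma \ref{lem:bessel}(c) and Cauchy--Schwarz give
\[
|f|_2\ll y^{1/2}T^\epsilon,\qquad |f|_1\ll y^{1/2}T^{1/2+\epsilon}.
\]
The $n$-th coefficient of $f_y$ is $\rho(n)y^{-1/2}\big(\frac12k(u)+uk'(u)\big)$ with $u=2\pi|n|y$, and that of $g_y$ is the same divided by $2\pi in$. By Lemma \ref{lem:bessel}(b) and (c),
\[
|f_y|_\infty+|g_y|_1\ll y^{-1/2}T^{1/2+\epsilon}.
\]
To bound $|g|_1$, split the sum at $L=T/(4\pi y)$. Apply Lemma \ref{lem:bessel}(b) for $|n|\le L$, and Cauchy--Schwarz with Lemma \ref{lem:bessel}(c) for $|n|>L$. This gives
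\[
|g|_1\ll y^{1/2}T^\epsilon\bigg(T^{-1/2}\sum_{1\le n\le L}\frac1n+\Big(\sum_{n>L}\frac1{n^2}\Big)^{1/2}\bigg)\ll yT^{-1/2+\epsilon}.
\]
Substituting these bounds into \eqref{eq:young}, and assuming as we may that $T\ge A$, we find
\[
P(y)\ll y^{3/2}T^{-1/2+\epsilon}\quad(1\le y\le T),\qquad |Q(A)|+|M(A)|\ll T^{1/2+\epsilon}.
\]
Since $|s-1|\ge T$ and $|y^{s-3}|=y^{-5/2}$, equation \eqref{eq:I3M} and Lemma \ref{lem:identity} now yield
\[
I_3\ll T^{-1/2+\epsilon}\Big(1+\int_A^T\frac{dy}{y}\Big)+e^{-T}\ll T^{-1/2+\epsilon}.
\]
This proves Proposition \ref{prop:I3}. \qed

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:decomp} and Propositions \ref{prop:I2} and \ref{prop:I3} give
\[
\|E_A(\cdot,\tfrac12+iT)\|_4^4=\int_X^{\mathrm{reg}}|E(z,\tfrac12+iT)|^4d\mu-\frac{36}{\pi}\log^2T+O\big((\log T)^{5/3+\epsilon}\big).
\]
By Proposition \ref{prop:reg}, the right-hand side is asymptotic to $\big(\frac{72}\pi-\frac{36}\pi\big)\log^2T=\frac{36}\pi\log^2T$.
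\end{proof}

\end{document}
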